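\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\bz}{\mathbf z}
\newcommand{\bM}{\mathbf M}
\newcommand{\bR}{\mathbf R}
\newcommand{\sB}{\mathsf B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cD}{\mathcal D}
\newcommand{\cZ}{\mathcal Z}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ptr}{ptr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{remark}{Remark}[section]
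\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}
\title{Local and Dimension-Free Deterministic Equivalents\\ for Sample Covariance Resolvents under Four Moments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove deterministic equivalents for products of any fixed number of sample covariance resolvents, with arbitrary spectral parameters in an explicit domain and arbitrary deterministic matrices between the factors. Independent coordinates with bounded fourth moments suffice. The constants do not depend on the dimension, the population covariance, or the size of the regularization. The error is governed by an effective sample size $N$, and the bounds apply once $N\gtrsim\log^2n$. For one resolvent on the negative axis, they are sharp up to a logarithm in one of two terms. They contain the fixed-parameter rate $\|\Theta\|_F/\sqrt n$ of Stark and D\"ornemann. They also give an anisotropic local law in the bulk down to the scale $\log^2n/n$, and the prediction risk of ridge and minimum-norm regression with relative error $N^{-1/2}$. The proof inserts the observations one at a time along a deterministic path.
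\end{abstract}

\noindent MSC2020 subject classifications: Primary 60B20; Secondary 62J07.

\noindent Keywords and phrases: Deterministic equivalents; local laws; multi-resolvent estimates; fourth moments; ridge regression; interpolation threshold.

\section{Introduction}

Let $x_1,\dots,x_n\in\R^p$ be independent with $\E x_jx_j^\top=\Sigma$, and put
\[
\hat\Sigma=\frac1n\sum_{j=1}^nx_jx_j^\top,\qquad R(\zeta)=(\hat\Sigma-\zeta I)^{-1},\qquad \zeta\in\C\setminus\R_{\ge0}.
\]
The risk of many regularized estimators can be computed by replacing $R(\zeta)$ with the deterministic matrix $M(\zeta)=(-\zeta v(\zeta)\Sigma-\zeta I)^{-1}$, where $v$ is the companion Marchenko--Pastur transform. Stark and D\"ornemann \cite{SD} quantified this step for independent coordinates with bounded fourth moments. If $p\asymp n$, $\|\Sigma\|=O(1)$ and $K\subset\C\setminus\R_{\ge0}$ is a fixed compact set, they prove
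\begin{equation}\label{eq:SD}
\sup_{\zeta\in K}\bigl|\tr\Theta\{R(\zeta)-M(\zeta)\}\bigr|=O_\PP\bigl(\|\Theta\|_F/\sqrt n\bigr),
\end{equation}
and the same rate for $R(\zeta)\Sigma R(\xi)$.

The rate in \eqref{eq:SD} cannot be improved for quadratic forms, but its range is narrow. It excludes vanishing regularization and spectral parameters near the spectrum. The known results with comparable rates in those regimes assume much more than four moments. We show that four moments are enough.

\medskip\noindent\textbf{Main contributions.}
For a regularization level $\lambda>0$, define the effective sample size
\[
N_\lambda=n-\tr\bigl[\Sigma^2(\Sigma+v(-\lambda)^{-1}I)^{-2}\bigr].
\]
\begin{itemize}
\item Theorem~\ref{thm:one} bounds the error for one resolvent in terms of $N_\lambda$, for all $p$, $\Sigma$ and $\lambda$ with $N_\lambda\gtrsim\log^2n$. It also lets $\zeta$ approach the bulk of the spectrum.
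\item Theorem~\ref{thm:chain} treats $R(\zeta_1)A_1R(\zeta_2)\cdots A_{k-1}R(\zeta_k)$ in the same generality. The rates of \cite{SD} for one and two resolvents are special cases.
\item Proposition~\ref{prop:ridge} gives the ridge prediction risk with relative error $O_\PP(N_\lambda^{-1/2})$. For $\Sigma=I$, it covers minimum-norm least squares whenever $|p-n|\gtrsim\log^2n$.
\end{itemize}
Table~\ref{tab} collects some consequences.

\begin{table}[ht]
\centering\small\renewcommand{\arraystretch}{1.6}
\begin{tabular}{l|l|l}
Setting & Error in probability & Result\\ \hline
$\tr\Sigma=O(n)$, all $\zeta_a\in K$, any $k$ & $\|\Theta\|_F\prod_a\|A_a\|/\sqrt n$, uniformly & Cor.~\ref{cor:unif}\\
bulk, $\eta=|\im\zeta|\gtrsim\log^2n/n$ & $\|\Theta\|_F/\sqrt{n\eta}+\log(2+\eta^{-1})\|\Theta\|_1/(n\eta)$ & Cor.~\ref{cor:local}\\
any $p,\Sigma$; $\zeta=-\lambda$; $\Theta\succeq0$ & relative error $N_\lambda^{-1/2}$ & Thm.~\ref{thm:one}\\
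ridge prediction risk, any $p,\Sigma$ & relative error $N_\lambda^{-1/2}$ & Prop.~\ref{prop:ridge}
\end{tabular}
\caption{Consequences under four moments. The last two rows require $N_\lambda\gtrsim\log^2n$.}\label{tab}
\end{table}

\subsection{Related work}

At fixed spectral parameters, the closest result besides \cite{SD} is due to Louart \cite{Lou}. It allows a different covariance for each observation and gives $L^q$ bounds for one and two resolvents at a common parameter, with an extension to symmetrized longer products. It claims no uniformity as the parameter approaches $\R_{\ge0}$.

Dimension-free equivalents on the negative axis were introduced by Cheng and Montanari \cite{CM} and developed by Misiakiewicz and Saeed \cite{MS}. These works assume concentration of Hanson--Wright type. Their relative error for the risk is $n^{-1/2}$ times logarithms and powers of parameters that depend on the spectrum and the regularization. Here those factors are replaced by $(n/N_\lambda)^{1/2}$, which is the true order for Gaussian least squares.

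The anisotropic local law is due to Knowles and Yin \cite{KY}. It was extended to dependent coordinates by Fan, Ma, Paquette and Wang \cite{FMPW} and by Ma and Misiakiewicz \cite{MM}. These theorems require moments of all orders, proportional dimensions and bounded $\Sigma$. They hold for $\eta\ge n^{-1+\tau}$ and lose a factor $n^\epsilon$. See \cite{XYY} for truncation arguments that lower the number of moments, \cite{GNT} for the local semicircle law under four moments, \cite{CMS} for the hard edge when $\Sigma=I$, and \cite{LP,ETH} for local laws with several resolvents. To our knowledge, the anisotropic rate $(n\eta)^{-1/2}$ was not known under four moments.

Several of our tools are borrowed. Trading a multiple of $\Sigma$ for one observation at a time is the martingale interpolation of \cite{CM}, and is related to the barrier argument of \cite{SV}. Bounding the growth of errors along a characteristic by the Ward identity is familiar from dynamical proofs of local laws such as \cite{vSW}. Matrix fixed-point equations with positive real part are studied in \cite{HRS}, and Lemma~\ref{lem:floor} uses the small-ball method of \cite{KM}. The new ingredients are a block version of the interpolation with exact growth exponents, the second-moment recursion \eqref{eq:growth}, and the use of a reserved batch of observations to control the last steps.

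Our results do not contain all of these works. We assume a common covariance and finite $p$, unlike \cite{Lou} and \cite{CM,MS} respectively, and we do not treat the general targets of \cite{MS}. Unlike \cite{KY,MM}, we do not reach soft edges on local scales, and our local law holds for each $\zeta$ separately.

Sections~\ref{sec:one} and~\ref{sec:chain} state the results for one and several resolvents. Section~\ref{sec:ridge} treats ridge regression, and Section~\ref{sec:flow} presents the replacement scheme. The proofs are in the appendix.

\medskip\noindent\textbf{Notation and terminology.}
The operator, Frobenius and trace norms are $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_1$. For a square matrix, $\re X=(X+X^*)/2$. In block expressions, a $k\times k$ matrix $B$ stands for $B\otimes I_p$ and a $p\times p$ matrix $A$ for $I_k\otimes A$. The $k\times k$ matrix units are $E_{ac}$. The partial trace $\ptr X$ is the $k\times k$ matrix with entries $\tr X_{ac}$. We put $S_m=\sum_{j\le m}x_jx_j^\top$ and assume $n\ge2$. The constants $c,C>0$ depend only on those of the parameters $\kappa,k,\theta,\Gamma,K$ that occur in the statement at hand. In particular, they never depend on $n,p,\Sigma,\lambda$.

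\section{Deterministic Equivalents for One Resolvent}\label{sec:one}

\begin{assumption}\label{ass}
We have $x_j=\Sigma^{1/2}z_j$, where $\Sigma\succeq0$ is real and deterministic and $z_1,\dots,z_n\in\R^p$ are independent with $\E z_jz_j^\top=I$. For some $\kappa\ge1$ and all $j$:
\begin{enumerate}[label=(A-\arabic*)]
\item\label{A1} $\E|z_j^\top Az_j-\tr A|^2\le\kappa\|A\|_F^2$ for every $A\in\C^{p\times p}$;
\item\label{A2} $\PP(z_j^\top Hz_j<\kappa^{-1}\tr H)\le\kappa\exp\{-\tr H/(\kappa\|H\|)\}$ for every real nonzero $H\succeq0$.
\end{enumerate}
\end{assumption}

Condition \ref{A2} concerns only the lower tail and requires no further moments. The next lemma shows that the model of \cite{SD} is covered. Its second part is a variant of known small-ball estimates \cite{RV}.

\begin{lemma}\label{lem:indep}
Suppose that each $z_j$ has independent centered entries with variance one and fourth moment at most $\nu$. Then \ref{A1} and \ref{A2} hold with $\kappa$ depending only on $\nu$.
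\end{lemma}

Recall that $v(\zeta)=\int(x-\zeta)^{-1}d\bar F(x)$ for a probability measure $\bar F$ on $[0,\infty)$, and that $1/v=-\zeta+n^{-1}\tr\Sigma(I+v\Sigma)^{-1}$ on $\C\setminus\R_{\ge0}$; see \cite[Lemma 2.2]{SD}. With $b(\zeta)=-\zeta v(\zeta)$, this reads
\begin{equation}\label{eq:fp}
M(\zeta)=(b(\zeta)\Sigma-\zeta I)^{-1},\qquad b(\zeta)^{-1}=1+n^{-1}\tr\Sigma M(\zeta).
\end{equation}
For $\lambda>0$, set $b_\lambda=b(-\lambda)\in(0,1]$, $M_\lambda=M(-\lambda)$ and $P_\lambda=b_\lambda\Sigma M_\lambda$. Then $0\preceq P_\lambda\preceq I$ and $\tr P_\lambda=n(1-b_\lambda)$. Hence
\begin{equation}\label{eq:Nlow}
n\ \ge\ N_\lambda=n-\tr P_\lambda^2\ \ge\ nb_\lambda\ \ge\ \frac{n}{1+\tr\Sigma/(n\lambda)}.
\end{equation}
We measure a deterministic matrix $X$ through
\[
\tilde X=M_\lambda^{1/2}XM_\lambda^{1/2},\qquad X^\sharp=P_\lambda^{1/2}\tilde XP_\lambda^{1/2}.
\]
Let $\omega(\zeta)$ be the principal square root of $-\zeta/|\zeta|$. Then $\re\omega(\zeta)$ lies between $1/2$ and $1$ times $\operatorname{dist}(\zeta,\R_{\ge0})/|\zeta|$. For $\theta\in(0,1]$, define
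\[
\cD_\theta(\lambda)=\Bigl\{\zeta\notin\R_{\ge0}:\ \theta\lambda\le|\zeta|\le\lambda/\theta,\quad \re\bigl(\overline{\omega(\zeta)}\,b(\zeta)\bigr)\ge\theta b_\lambda,\quad |b(\zeta)|\le b_\lambda/\theta\Bigr\}.
\]
This set always contains $-\lambda$. For every compact $K\subset\C\setminus\R_{\ge0}$, it contains $\lambda K$ when $\theta$ is small in terms of $K$ alone (Appendix~\ref{app:prelim}). It also contains the bulk points of Corollary~\ref{cor:local}.

\begin{theorem}\label{thm:one}
Let Assumption~\ref{ass} hold, and let $\lambda>0$ and $\zeta\in\cD_\theta(\lambda)$. Put $N=N_\lambda\re\omega(\zeta)$ and $L=\log(en/N)$. If $N\ge C\log^2n$, there is an event $\cE$ with $\PP(\cE^c)\le e^{-cN/\log n}$ such that, for every deterministic $\Theta\in\C^{p\times p}$,
\begin{equation}\label{eq:one}
\E\Bigl[\one_\cE\bigl|\tr\Theta\{R(\zeta)-M(\zeta)\}\bigr|\Bigr]\le C\Psi^\sharp(\Theta),\qquad
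\Psi^\sharp(\Theta):=\frac{\|\Theta^\sharp\|_F}{\sqrt N}+\frac{L\,\|\Theta^\sharp\|_1}{N}.
\end{equation}
\end{theorem}

By Markov's inequality, the error is $O_\PP(\Psi^\sharp(\Theta))$. For $\Theta\succeq0$, we have $\Psi^\sharp(\Theta)\le C\tr(\Theta M_\lambda)/\sqrt N$, which is a relative bound.

\medskip\noindent\textbf{Proof outline for Theorem~\ref{thm:one}.}
We connect $M(\zeta)$ to $R(\zeta)$ through the inverses of
\[
n^{-1}S_m+(1-m/n)\,b(\zeta)\Sigma-\zeta I,\qquad m=0,\dots,n.
\]
By \eqref{eq:fp}, the two changes made in each step cancel in conditional mean to first order. While more than $N$ observations remain, the deterministic multiple of $\Sigma$ regularizes the inverse, and errors grow only like $1/(n-m)$. In the remaining steps, this role passes to a lower bound for $n\lambda I+S_m$. Section~\ref{sec:flow} makes both points precise.

\begin{corollary}[Local law]\label{cor:local}
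Let Assumption~\ref{ass} hold with $\tr\Sigma\le\Gamma n$. Suppose that $\Gamma^{-1}\le|\zeta|\le\Gamma$, $|v(\zeta)|\le\Gamma$ and $|\im v(\zeta)|\ge\Gamma^{-1}$. If $\eta=|\im\zeta|\ge C\log^2n/n$, then
\[
\tr\Theta\{R(\zeta)-M(\zeta)\}=O_\PP\Bigl(\frac{\|\Theta\|_F}{\sqrt{n\eta}}+\frac{\log(2+\eta^{-1})\,\|\Theta\|_1}{n\eta}\Bigr).
\]
\end{corollary}

\begin{remark}[Both terms are needed]
Take Gaussian data with $\Sigma=I$ and $n/2\le p<n$, and let $\zeta=-\lambda\uparrow0$. In the limit, $N=n-p$, $M=(n/N)I$ and $\Theta^\sharp=(n/N)\Theta$. For a unit vector $u$, the variable $u^\top Ru$ has the law of $n/\chi^2_{N+1}$, so the first term of $\Psi^\sharp$ is attained. For $\Theta=I$, the inverse Wishart mean gives $\E\tr(R-M)=np/\{N(N-1)\}$. This is the second term without $L$, and it dominates when $N\ll n$. The event $\cE^c$ does not affect this comparison, because $\E(\tr R)^2\le Cn^4$. We do not know whether $L$ can be removed.
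\end{remark}

\begin{remark}[The lower-tail condition]\label{rem:A2}
The proofs do not use \ref{A2} when $b_\lambda\re\omega(\zeta)$ is bounded below, with constants then depending on that bound. This includes the regime of \eqref{eq:SD}. In general, \ref{A2} cannot be dropped. Let $p=2n$ and $\Sigma=I$. Let $z_j=e_1$ with probability $1/n$, and otherwise let $z_j$ be centered Gaussian with covariance $(nI-e_1e_1^\top)/(n-1)$. Then \ref{A1} holds with an absolute constant. As $\lambda\downarrow0$, we have $N_\lambda\to n/2$ and $\lambda e_1^\top M_\lambda e_1\to1/2$. However, with probability at least $1-1/e$ some $z_j$ equals $e_1$, and then $\lambda e_1^\top R(-\lambda)e_1\to0$.
\end{remark}

\section{Deterministic Equivalents for Products of Resolvents}\label{sec:chain}

Fix $\zeta_1,\dots,\zeta_k\notin\R_{\ge0}$ and deterministic $A_1,\dots,A_{k-1}\in\C^{p\times p}$. Write $b_a=b(\zeta_a)$, $M_a=M(\zeta_a)$, and
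\[
\cZ=\sum_{a\le k}\zeta_aE_{aa}\otimes I+\sum_{a<k}E_{a,a+1}\otimes A_a,\qquad \bR=(I_k\otimes\hat\Sigma-\cZ)^{-1}.
\]
The corner block of $\bR$ is the product of interest:
\[
\bR_{1k}=R(\zeta_1)A_1R(\zeta_2)\cdots A_{k-1}R(\zeta_k).
\]
Its equivalent comes from a triangular version of \eqref{eq:fp}.

\begin{lemma}\label{lem:exist}
There is a unique upper triangular $k\times k$ matrix $\sB$ with diagonal $(b_1,\dots,b_k)$ such that
\begin{equation}\label{eq:blockfp}
\bM=(\sB\otimes\Sigma-\cZ)^{-1},\qquad \sB^{-1}=I_k+n^{-1}\ptr(\Sigma\bM).
\end{equation}
For $a<c$, both $\sB_{ac}$ and $\bM_{ac}$ are multilinear in $A_a,\dots,A_{c-1}$ and holomorphic in the spectral parameters.
\end{lemma}

The entries are found one superdiagonal at a time. With $\Delta_{ac}=1-n^{-1}b_ab_c\tr(\Sigma M_a\Sigma M_c)$, the first step gives
\begin{equation}\label{eq:k2}
\bM_{12}=M_1A_1M_2+\frac{b_1b_2\tr(\Sigma M_1A_1M_2)}{n\Delta_{12}}\,M_1\Sigma M_2 .
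\end{equation}
For $A_1=\Sigma$, this equals $M_1\Sigma M_2/\Delta_{12}$. Subtracting the equations for $v(\zeta_1)$ and $v(\zeta_2)$ shows that $\Delta_{12}=v(\zeta_1)v(\zeta_2)(\zeta_1-\zeta_2)/\{v(\zeta_1)-v(\zeta_2)\}$ for $\zeta_1\ne\zeta_2$. Thus $\tr\Theta\bM_{12}$ is then the quantity $K_n^\Theta(\zeta_1,\zeta_2)$ of \cite{SD}.

\begin{theorem}\label{thm:chain}
Let Assumption~\ref{ass} hold, and let $\lambda>0$ and $\zeta_1,\dots,\zeta_k\in\cD_\theta(\lambda)$. Put $N=N_\lambda\min_a\re\omega(\zeta_a)$ and $L=\log(en/N)$. If $N\ge C\log^2n$, there is an event $\cE$ with $\PP(\cE^c)\le e^{-cN/\log n}$ such that, for every deterministic $\Theta$,
\begin{equation}\label{eq:chain}
\E\Bigl[\one_\cE\bigl|\tr\Theta(\bR_{1k}-\bM_{1k})\bigr|\Bigr]\le C\Bigl(\frac nN\Bigr)^{k-1}\Psi(\Theta)\prod_{a<k}\|\tilde A_a\|,
\end{equation}
where
\[
\Psi(\Theta)=\frac{\|\tilde\Theta\|_F}{\sqrt N}+\frac LN\min\bigl\{\|\tilde\Theta\|_1,\sqrt n\,\|\tilde\Theta\|_F\bigr\}.
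\]
If every $A_a$ commutes with $\Sigma$, then $\Psi$ can be replaced by the smaller quantity $\Psi^\sharp$.
\end{theorem}

Theorem~\ref{thm:one} is the case $k=1$. If all $\zeta_a$ are bulk points as in Corollary~\ref{cor:local}, in either half-plane, the bound of that corollary holds for $\bR_{1k}$ with $\eta=\min_a|\im\zeta_a|$ and the extra factor $\prod_{a<k}(\|A_a\|/\eta)$. On dilates of compact sets, the estimate is uniform.

\begin{corollary}\label{cor:unif}
Let Assumption~\ref{ass} hold, let $K\subset\C\setminus\R_{\ge0}$ be compact, and suppose that $N_\lambda\ge C\log^2n$. There is an event $\cE_\lambda$ with $\PP(\cE_\lambda^c)\le e^{-cN_\lambda/\log n}$ such that
\[
\E\Bigl[\one_{\cE_\lambda}\sup_{\zeta_1,\dots,\zeta_k\in\lambda K}\bigl|\tr\Theta(\bR_{1k}-\bM_{1k})\bigr|\Bigr]
\]
is bounded by the right-hand side of \eqref{eq:chain} with $N=N_\lambda$.
\end{corollary}

Take $\lambda=1$ and $\tr\Sigma=O(n)$. Then $N_\lambda\asymp n$ by \eqref{eq:Nlow}, and the supremum is
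\[
O_\PP\Bigl(\frac{\|\Theta\|_F}{\sqrt n}\prod_{a<k}\|\tilde A_a\|\Bigr),\qquad\text{where }\|\tilde A_a\|\le\|A_a\|\text{ and }\|\tilde\Sigma\|=O(1).
\]
This recovers Theorems 2.1 and 3.1 of \cite{SD} and, by Cauchy's estimate, their Corollary 2.1. Separate bounds on $p/n$ and $\|\Sigma\|$ are not needed, and by Remark~\ref{rem:A2} only \ref{A1} is used.

\section{Application to Ridge Regression}\label{sec:ridge}

Let $y_j=x_j^\top\beta_*+\tau u_j$ with deterministic $\beta_*\in\R^p$ and $\tau\ge0$. The ridge estimator and its prediction risk given the training sample are
\[
\hat\beta=R(-\lambda)\frac1n\sum_{j\le n}x_jy_j,\qquad \mathcal L=\tau^2+(\hat\beta-\beta_*)^\top\Sigma(\hat\beta-\beta_*).
\]
The known prediction for the risk \cite{HMRT,CM,MS} is
\[
\mathcal L^{\det}=\frac n{N_\lambda}\bigl(\tau^2+\lambda^2\beta_*^\top M_\lambda\Sigma M_\lambda\beta_*\bigr).
\]

\begin{proposition}\label{prop:ridge}
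Suppose that the vectors $(z_j,u_j)\in\R^{p+1}$ satisfy Assumption~\ref{ass}. If $N_\lambda\ge C\log^2n$, then for every $t>0$,
\[
\PP\Bigl(|\mathcal L-\mathcal L^{\det}|>\frac{t}{\sqrt{N_\lambda}}\,\mathcal L^{\det}\Bigr)\le\frac Ct+e^{-cN_\lambda/\log n}.
\]
The same holds for minimum-norm least squares, with $N_\lambda$ and $\mathcal L^{\det}$ replaced by their limits as $\lambda\downarrow0$.
\end{proposition}

No condition is placed on $\beta_*$ or on the spectrum of $\Sigma$. For $\Sigma=I$, the limit of $N_\lambda$ is $|p-n|\min\{1,n/p\}$. At $p=n$, we have $N_\lambda\asymp n\sqrt\lambda$ for $\lambda\le1$, so $\lambda\ge C\log^4n/n^2$ is allowed. The rate is optimal. For Gaussian least squares with $n/2\le p<n$, the risk has the law of $\tau^2(1+\chi^2_p/\chi^2_{n-p+1})$ with independent chi-square variables, and its relative fluctuation is of order $(n-p)^{-1/2}$.

\section{Sequential Replacement of the Population Covariance}\label{sec:flow}

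Let $B,D\in\C^{k\times k}$ and $Z\in\C^{kp\times kp}$ be deterministic, and suppose that
\[
\re D\succ0,\qquad \|B\|\le\Gamma,\qquad \re B\succeq\Gamma^{-1}I_k
\]
for some $\Gamma\ge1$. Given $0<N\le n$, define for $m=0,\dots,n$
\[
H_m=Z+D^{-1}\otimes S_m+(n-m)B\otimes\Sigma,\qquad r_m=\max\{n-m-\Gamma N,\ N\}.
\]
Call time $m$ \emph{regular} if $\re H_m\succ0$ and $\re H_m\succeq r_m(\re B)\otimes\Sigma$. Whenever $H_m$ is invertible, put $G_m=H_m^{-1}$ and $F_m=\Sigma^{1/2}G_m\Sigma^{1/2}$.

\begin{proposition}\label{prop:flow}
Let Assumption~\ref{ass} hold. Suppose that time $0$ is regular, that $B^{-1}=D+\ptr F_0$, and that $N\ge C\log^2n$. Let $\mathcal R$ be the event that all times are regular. There is an event $\cE\subset\mathcal R$ with $\PP(\mathcal R\setminus\cE)\le e^{-cN/\log n}$ on which $\|\ptr(F_n-F_0)\|\le1$. Moreover, for every deterministic $\Theta\in\C^{kp\times kp}$,
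\[
\E\bigl[\one_\cE|\tr\Theta(G_n-G_0)|\bigr]\le Cn\Bigl(\frac{\|Y_0\|_F}{\sqrt N}+\frac{L\,\|Y_0\|_1}N\Bigr),
\]
where $Y_0=\Sigma^{1/2}G_0\Theta G_0\Sigma^{1/2}$ and $L=\log(en/N)$.
\end{proposition}

In our applications, early times are regular for deterministic reasons. Late times are handled by the following lemma, which we deduce from the scalar case of Proposition~\ref{prop:flow}.

\begin{lemma}\label{lem:floor}
Let Assumption~\ref{ass} hold with $N_\lambda\ge C\log^2n$, and put $\ell=\lfloor N_\lambda/4\rfloor$. The event
\[
\cE_\lambda=\{n\lambda I+S_{n-\ell}\succeq cN_\lambda b_\lambda\Sigma\}
\]
has probability at least $1-e^{-cN_\lambda/\log n}$.
\end{lemma}

\appendix
\section{Preliminaries}\label{app:prelim}

Let $\re H\succ0$ and $\re H\succeq W\otimes\Sigma$ with $W\succ0$, and put $G=H^{-1}$ and $F=\Sigma^{1/2}G\Sigma^{1/2}$. The Ward identity $\re G=G^*(\re H)G=G(\re H)G^*$ gives
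\begin{equation}\label{eq:ward}
F^*WF\preceq\re F,\qquad FWF^*\preceq\re F .
\end{equation}
For block matrices $X,Y$ and $V\in\C^{k\times k}$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:CS}
\|\ptr(XVY)\|\le\|V\|\,\|\ptr(XX^*)\|^{1/2}\|\ptr(Y^*Y)\|^{1/2}.
\end{equation}

Since $-\zeta=|\zeta|\omega^2$, the Stieltjes representation of $v$ yields
\begin{equation}\label{eq:reu}
\re(\bar\omega b)=|\zeta|\re\omega\int\frac{x+|\zeta|}{|x-\zeta|^2}\,d\bar F(x)>0 .
\end{equation}
For $\zeta\in\lambda K$ and $x\ge0$, we have $|x-\zeta|\asymp x+\lambda$ and $\re\omega\ge c$, with constants depending only on $K$. By \eqref{eq:reu}, it follows that $\lambda K\subset\cD_\theta(\lambda)$ for some $\theta=\theta(K)$.

\begin{lemma}\label{lem:delta}
The quantity $\delta(\zeta)=1-n^{-1}|b(\zeta)|^2\|\Sigma M(\zeta)\|_F^2$ is positive for all $\zeta\notin\R_{\ge0}$. For $\zeta\in\cD_\theta(\lambda)$,
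\[
c^2M_\lambda^2\preceq M(\zeta)M(\zeta)^*\preceq C^2M_\lambda^2,\qquad \delta(\zeta)\ge c\re\omega(\zeta)\,N_\lambda/n.
\]
\end{lemma}

\begin{proof}
Put $u=\bar\omega b$. Then $\omega M=(u\Sigma+|\zeta|\omega I)^{-1}$ and $1/u=\omega+n^{-1}\tr(\Sigma\,\omega M)$. Taking real parts gives
\begin{equation}\label{eq:delta}
\delta(\zeta)=\frac{|b|^2\re\omega}{\re u}\Bigl(1+\frac{|\zeta|}n\tr\Sigma MM^*\Bigr)>0 .
\end{equation}
Now let $\zeta\in\cD_\theta(\lambda)$ and $t\ge0$. We have $|bt-\zeta|\ge t\re u\ge\theta b_\lambda t$, and therefore
\[
\theta\lambda\le|bt-\zeta|+|b|t\le(1+\theta^{-2})|bt-\zeta|.
\]
Also $|bt-\zeta|\le(b_\lambda t+\lambda)/\theta$. These inequalities prove the matrix bounds. Finally, $|b|^2/\re u\ge\re u\ge\theta b_\lambda$. Comparing \eqref{eq:delta} at $\zeta$ and at $-\lambda$, where $\delta(-\lambda)=N_\lambda/n$, proves the last claim.
\end{proof}

\section{Proofs of the results in Sections~\ref{sec:one} and~\ref{sec:chain}}

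\subsection{Proof of Lemma~\ref{lem:indep}}

Expanding the square gives \ref{A1} with constant $\nu+2$. For \ref{A2}, normalize $\|H\|=1$ and put $t=\tr H$. By enlarging $\kappa$, we may assume that $t$ is large in terms of $\nu$.

Write $z$ for $z_j$, with coordinates $z(i)$, and let $z'$ be an independent copy. Put $q=1/(4\nu+12)$, $T=\sqrt{2/q}$ and
\[
\mathcal I=\{i:1\le|z(i)-z'(i)|\le T\}.
\]
The Paley--Zygmund and Chebyshev inequalities give $\PP(i\in\mathcal I)\ge2q-q=q$. Since $0\le H_{ii}\le1$, Chernoff's bound shows that $\sum_{i\in\mathcal I}H_{ii}\ge qt/2$ with probability at least $1-e^{-qt/8}$.

Condition on such a set $\mathcal I$, on the unordered pairs $\{z(i),z'(i)\}$ for $i\in\mathcal I$, and on $z(i)$ for $i\notin\mathcal I$. Then $z=z_0+\sum_{i\in\mathcal I}s_id_ie_i$, where $z_0$ and $d_i\in[1/2,T/2]$ are fixed and the $s_i$ are independent signs. The function $f(s)=\|H^{1/2}z\|$ is convex and $(T/2)$-Lipschitz, and $\E_sf^2\ge qt/8$. Talagrand's inequality for convex Lipschitz functions \cite[Chapter 7]{BLM} gives $\PP_s(|f-\operatorname{med}f|>x)\le4e^{-cx^2/T^2}$. Hence $\operatorname{med}f\ge\sqrt{qt/8}-CT$. For large $t$, it follows that $\PP_s(f^2<qt/32)\le4e^{-c't}$ with $c'=c'(\nu)>0$. \qed

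\subsection{Proof of Lemma~\ref{lem:exist}}

Expand $\sB^{-1}$ and $\bM$ in finite Neumann series around their diagonal parts. The diagonal entries of \eqref{eq:blockfp} are \eqref{eq:fp}. For $a<c$, the $(a,c)$ entry says that $\Delta_{ac}\sB_{ac}/(b_ab_c)$ equals a sum over chains $a=a_0<\dots<a_i=c$. Each link of a chain contributes either an entry of $\sB$ closer to the diagonal than $(a,c)$ or, if it joins consecutive indices, one of the matrices $A$. By Cauchy--Schwarz and Lemma~\ref{lem:delta},
\[
|1-\Delta_{ac}|^2\le\{1-\delta(\zeta_a)\}\{1-\delta(\zeta_c)\}<1,
\]
so $\Delta_{ac}\ne0$. All claims follow by induction on $c-a$. \qed

\subsection{Proof of Theorems~\ref{thm:one} and~\ref{thm:chain}}

By multilinearity, we may assume that $\|\tilde A_a\|=\alpha N/n$ for all $a$, where $\alpha$ is a small constant. It then suffices to bound the left-hand side of \eqref{eq:chain} by $C\Psi(\Theta)$, or by $C\Psi^\sharp(\Theta)$ in the commuting case. Put $\Omega=\diag(\omega(\zeta_a))$ and $\sigma=N/N_\lambda$, so that $\re\Omega\succeq\sigma I_k$. We use Section~\ref{sec:flow} with
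\[
D=b_\lambda\Omega,\qquad B=b_\lambda^{-1}\Omega^{-1}\sB,\qquad Z=-nb_\lambda^{-1}\Omega^{-1}\cZ .
\]
Then $G_0=(b_\lambda/n)\bM\Omega$ and $G_n=(b_\lambda/n)\bR\Omega$, and \eqref{eq:blockfp} becomes $B^{-1}=D+\ptr F_0$. With $\hat\bM=M_\lambda^{-1/2}\bM M_\lambda^{-1/2}$,
\begin{equation}\label{eq:F0}
F_0=n^{-1}P_\lambda^{1/2}\hat\bM P_\lambda^{1/2}\Omega .
\end{equation}

\medskip\noindent\textbf{Step 1: Bounds on the deterministic solution.}
Let $B_d$ be the diagonal part of $B$, and put $W=\re B$ and $W_d=\re B_d$. By the definition of $\cD_\theta(\lambda)$, we have $W_d\succeq\theta I_k$ and $\|B_d\|\le1/\theta$. We claim that, for small $\alpha$,
\begin{equation}\label{eq:detbounds}
\|B\|\le C,\qquad W\succeq(\theta/2)I_k,\qquad\|\hat\bM\|\le C .
\end{equation}
Suppose first that $\|B-B_d\|\le c_1$, where $c_1\le\theta/2$ is a small constant. We have
\[
\hat\bM^{-1}=\diag(M_\lambda M_a^{-1})+\Omega(B-B_d)\otimes P_\lambda-\sum_{a<k}E_{a,a+1}\otimes\tilde A_a .
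\]
The first summand has a bounded inverse by Lemma~\ref{lem:delta}. Thus \eqref{eq:detbounds} holds if $c_1$ and $\alpha$ are small.

Define $F'$ by \eqref{eq:F0} with the third summand of $\hat\bM^{-1}$ omitted, and $F^d$ with the last two omitted. Since $\tr P_\lambda\le n$, the resolvent identity gives $\|F_0-F'\|_1\le C\alpha N/n$. Consequently,
\[
B^{-1}=D+\ptr F'+O(\alpha N/n),\qquad B_d^{-1}=D+\ptr F^d .
\]
Subtracting these equations and using $F'-F^d=-nF'(B-B_d)F^d$, we obtain
\[
B-B_d=nB\ptr\bigl(F'(B-B_d)F^d\bigr)B_d+O(\alpha N/n).
\]
Apply \eqref{eq:CS} with
\[
X=\sqrt n\,W^{-1/2}BF'W^{1/2},\qquad V=W^{-1/2}(B-B_d)W_d^{-1/2},\qquad Y=\sqrt n\,W_d^{1/2}F^dB_dW_d^{-1/2}.
\]
The diagonal part of $Z$ has positive real part, so \eqref{eq:ward} gives $nF'WF'^*\preceq\re F'$. Since $B\re(B^{-1})B^*=W$ and $\re D\succ0$, it follows that $\|\ptr(XX^*)\|\le1+C\alpha N/n$. Directly from the definitions and Lemma~\ref{lem:delta},
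\[
\ptr(Y^*Y)=\diag(1-\delta(\zeta_a))\preceq(1-cN/n)I_k.
\]
Therefore
\[
\|V\|\le(1+C\alpha N/n)^{1/2}(1-cN/n)^{1/2}\|V\|+C\alpha N/n .
\]
For small $\alpha$, this gives $\|V\|\le C\alpha$, and hence $\|B-B_d\|\le c_1/2$.

The same argument applies with every $A_a$ replaced by $tA_a$, $t\in[0,1]$. The solution $B$ is a polynomial in $t$ and equals $B_d$ at $t=0$. By continuity, $\|B-B_d\|\le c_1/2$ for all $t\in[0,1]$, which proves \eqref{eq:detbounds}.

\medskip\noindent\textbf{Step 2: Regularity.}
The real part of the diagonal of $Z$ is at least $\sigma\theta n\lambda/b_\lambda$. The real part of its off-diagonal part is at least $-\alpha N(\lambda I/b_\lambda+\Sigma)$. Since $N\le\sigma n$, for $\alpha\le\theta/2$ we get
\begin{equation}\label{eq:ReH}
\re H_m\succeq\frac{\sigma\theta}{2b_\lambda}(n\lambda I+S_m)-\alpha N\Sigma+(n-m)W\otimes\Sigma .
\end{equation}
Let $\ell\ge N/5$ be as in Lemma~\ref{lem:floor}. If $m\le n-\ell$ and $\alpha$ is small, the last two terms together dominate $(n-m-N/10)W\otimes\Sigma$, and $n-m-N/10\ge N/10$.

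If $m>n-\ell$, then on $\cE_\lambda$ half of the first term dominates $cN\Sigma$. For small $\alpha$, this gives
\begin{equation}\label{eq:late}
\re H_m\succeq cNb_\lambda^{-1}M_\lambda^{-1}+(n-m)W\otimes\Sigma .
\end{equation}
In both cases, $\re H_m\succ0$ and $\re H_m\succeq\max\{n-m-N,c_2N\}\,W\otimes\Sigma$ for a small constant $c_2$. Take $c_2N$ in place of $N$ in Section~\ref{sec:flow}, and take $\Gamma$ large. Then time $0$ is regular and $\cE_\lambda\subset\mathcal R$.

\medskip\noindent\textbf{Step 3: Conclusion.}
Apply Proposition~\ref{prop:flow} to the test matrix $(n/b_\lambda)\Omega^{-1}(E_{k1}\otimes\Theta)$. Its trace against $G_n-G_0$ is $\tr\Theta(\bR_{1k}-\bM_{1k})$, and
\[
nY_0=P_\lambda^{1/2}\hat\bM(E_{k1}\otimes\tilde\Theta)\hat\bM P_\lambda^{1/2}\Omega .
\]
By \eqref{eq:detbounds}, $n\|Y_0\|_F\le C\|\tilde\Theta\|_F$ and $n\|Y_0\|_1\le C\|\tilde\Theta\|_1$. H\"older's inequality for Schatten norms with exponents $(4,2,4)$ also gives
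\[
n\|Y_0\|_1\le C(\tr P_\lambda^2)^{1/2}\|\tilde\Theta\|_F\le C\sqrt n\,\|\tilde\Theta\|_F.
\]
This proves \eqref{eq:chain}. If the $A_a$ commute with $\Sigma$, then $\hat\bM$ commutes with $P_\lambda$. In that case $nY_0=\hat\bM(E_{k1}\otimes\Theta^\sharp)\hat\bM\Omega$, which gives the bound $C\Psi^\sharp(\Theta)$. \qed

\subsection{Proof of Corollary~\ref{cor:local}}

Take $\lambda=1$. By \eqref{eq:Nlow}, $b_\lambda\ge1/(1+\Gamma)$ and $N_\lambda\ge n/(1+\Gamma)$. We have $\re\omega\ge\eta/(2|\zeta|)$ and $\int|x-\zeta|^{-2}d\bar F=|\im v|/\eta$. Thus \eqref{eq:reu} gives $\re(\bar\omega b)\ge|\zeta|\,|\im v|/2$. Hence $\zeta\in\cD_\theta(1)$ with $\theta=\theta(\Gamma)$, and $N\ge cn\eta$. Since $\|M_\lambda\|\le1$, the norms of $\tilde\Theta$ and $\Theta^\sharp$ are at most those of $\Theta$. Now apply Theorem~\ref{thm:one}. \qed

\subsection{Proof of Corollary~\ref{cor:unif}}

Let $K'\subset\C\setminus\R_{\ge0}$ be a compact neighborhood of $K$, and write $f=\tr\Theta(\bR_{1k}-\bM_{1k})$. Fix a point of $(\lambda K')^k$, where $N\asymp N_\lambda$, and normalize the $A_a$ as above. On the event $\cE_\lambda$ of Lemma~\ref{lem:floor}, \eqref{eq:late} with $m=n$ shows that $\hat\bR=M_\lambda^{-1/2}\bR M_\lambda^{-1/2}$ has norm at most $Cn$. Moreover,
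\[
\hat\bR-\hat\bM=\hat\bR(\Omega B\otimes P_\lambda)\hat\bM-\hat\bR M_\lambda^{1/2}\hat\Sigma M_\lambda^{1/2}\hat\bM .
\]
The first term has operator norm at most $Cn$ and Frobenius norm at most $Cn^{3/2}$. The second has rank at most $kn$, and by the identity its operator norm is at most $Cn$. So $|f|\le Cn^{3/2}\|\tilde\Theta\|_F$ on $\cE_\lambda$.

If the constant in $N_\lambda\ge C\log^2n$ is large, the event $\cE^c$ of Theorem~\ref{thm:chain} has probability at most $n^{-2}$. It therefore contributes at most $C\Psi(\Theta)$ to $\E[\one_{\cE_\lambda}|f|]$. After undoing the normalization, \eqref{eq:chain} holds with $\cE_\lambda$ in place of $\cE$ at every point of $(\lambda K')^k$.

The function $f$ is holomorphic. By the mean value property, $\sup_{(\lambda K)^k}|f|$ is at most $C$ times the average of $|f|$ over $(\lambda K')^k$. Fubini's theorem completes the proof. \qed

\section{Proof of the result in Section~\ref{sec:ridge}}

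First let $\tau=0$, so that $\mathcal L=\lambda^2\beta_*^\top R(-\lambda)\Sigma R(-\lambda)\beta_*$. Apply the commuting case of Theorem~\ref{thm:chain} with $k=2$, $\zeta_1=\zeta_2=-\lambda$, $A_1=\Sigma$ and $\Theta=\lambda^2\beta_*\beta_*^\top$. By \eqref{eq:k2}, $\tr\Theta\bM_{12}=\mathcal L^{\det}$. Also,
\[
\|\tilde\Sigma\|\le b_\lambda^{-1},\qquad \|\Theta^\sharp\|_F=\|\Theta^\sharp\|_1=b_\lambda\mathcal L^{\det}N_\lambda/n,\qquad L\le C\sqrt{N_\lambda}.
\]
Hence $\E[\one_\cE|\mathcal L-\mathcal L^{\det}|]\le C\mathcal L^{\det}/\sqrt{N_\lambda}$, and Markov's inequality applies.

For $\tau>0$, we treat the noise as an additional feature, much as omitted features are treated as noise in \cite{HMRT}. For $s>0$, consider the covariates $(x_j,su_j)$ and the coefficient vector $(\beta_*,\tau/s)$. This model has the same responses and no noise. As $s\downarrow0$, its ridge estimator converges to $(\hat\beta,0)$, so its risk converges to $\mathcal L$. By \eqref{eq:fp}, its quantities $b_\lambda$ and $N_\lambda$ converge to the original ones. Hence its deterministic risk converges to $\mathcal L^{\det}$. The constants do not depend on $s$, so Fatou's lemma transfers the probability bound to the limit.

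The limit $\lambda\downarrow0$ is taken in the same way. The required limits exist because $v(-\lambda)$ is monotone and $\lambda M_\lambda=(I+v(-\lambda)\Sigma)^{-1}$. \qed

\section{Proofs of the results in Section~\ref{sec:flow}}

\subsection{Proof of Proposition~\ref{prop:flow}}

Put $W=\re B$. Replace $Z$, $B$ and $\Theta$ by their conjugates $W^{-1/2}(\cdot)W^{-1/2}$, and $D$ by $W^{1/2}DW^{1/2}$. This preserves the fixed-point equation, regularity and $\tr\Theta(G_n-G_0)$, and changes norms by bounded factors. We may therefore assume that
\[
\re B=I_k,\qquad\|B\|\le C,\qquad \|B^{-1}\|\le1,\qquad \re(B^{-1})=B^{-1}(B^{-1})^*\succeq cI_k .
\]
From the definition of $r_m$, for $j\le m\le n$ and $q\in\{3/2,2,3\}$,
\begin{equation}\label{eq:sums}
\sum_{j\le i<m}\frac1{r_i}\le\log\frac{r_j}{r_m}+C,\qquad\sum_{i<m}r_i^{-q}\le Cr_m^{1-q},\qquad\sum_{i\le n}\frac1{r_i}\le CL .
\end{equation}

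Let $\E_m$ and $\PP_m$ denote conditioning on $z_1,\dots,z_m$. Put
\[
e_m=B\ptr(F_m-F_0)B,\qquad\varepsilon_m=\|e_m\|.
\]
Fix a small constant $\alpha_0\le1/\Gamma$. Let $\cG_m$ be the event that, for all $j\le m$, time $j$ is regular, $\varepsilon_j\le\alpha_0N/r_j$, and $\chi_j=1$. Here $\chi_0=1$, and the indicator $\chi_{m+1}$ is defined on $\cG_m$ in Step 1. We take $\cE=\cG_n$. On this event, $\|\ptr(F_n-F_0)\|\le1$ in the original normalization.

\medskip\noindent\textbf{Step 1: One replacement.}
Work on $\cG_m$ with $m<n$, and drop the index $m$ from $r,e,\varepsilon,G,F$. Let $H^\circ=H_m-B\otimes\Sigma$, and define $G^\circ$ and $F^\circ$ from it. Then
\[
\re H_{m+1}\succeq\re H^\circ\succeq(1-1/r)\re H_m,\qquad D+\ptr F=B^{-1}(B+e)B^{-1}.
\]
By \eqref{eq:ward} and the identity $F^\circ=F+FBF^\circ$,
\begin{equation}\label{eq:apriori}
\|F\|+\|F^\circ\|+\|F_{m+1}\|\le\frac Cr,\qquad\|F\|_F^2+\|F^\circ\|_F^2\le\frac Cr,\qquad\|F^\circ-F\|_1\le\frac Cr .
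\end{equation}
Let $\bz=I_k\otimes z_{m+1}$, a $kp\times k$ matrix, and put $Q=D+\bz^\top F^\circ\bz$. Then $\re Q\succ0$ and $\E_mQ=B^{-1}(B+e+O(1/r))B^{-1}$. For small $\alpha_0$, we obtain $\re\E_mQ\succeq cI_k$ and
\begin{equation}\label{eq:barbeta}
\bar\beta:=(\E_mQ)^{-1}=B-e+O(\varepsilon^2+1/r).
\end{equation}

We next bound $\re Q$ from below. For a unit vector $\xi\in\C^k$,
\[
\xi^*(\re Q)\xi=\xi^*(\re D)\xi+z_{m+1}^\top H_\xi z_{m+1},
\]
where $H_\xi\succeq0$ is the entrywise real part of $(\xi\otimes I)^*(\re F^\circ)(\xi\otimes I)$. Here $\|H_\xi\|\le C/r$ and $\xi^*(\re D)\xi+\tr H_\xi\ge c$. One of these two summands is at least $c/2$. By \ref{A2}, there is thus a constant $c_0>0$ with
\[
\PP_m(\xi^*(\re Q)\xi<c_0)\le\kappa e^{-c_0r}.
\]
Put $T=e^{c_0r/(k+1)}$. Markov's inequality gives $\PP_m(\|\re Q\|>T)\le C/T$. The unit sphere of $\C^k$ has a $\frac12\sqrt{c_0/T}$-net with at most $CT^k$ points. By a union bound, outside an event of probability $C/T$ we have $\|(\re Q)^{1/2}\xi\|\ge\sqrt{c_0}/2$ for all unit $\xi$. Let $\chi=\chi_{m+1}$ be the indicator of $\{\re Q\succeq(c_0/4)I_k\}$, and put $\beta=\chi Q^{-1}$. Then
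\begin{equation}\label{eq:chi}
\PP_m(\chi=0)\le Ce^{-cr},\qquad\|\beta\|\le C .
\end{equation}
This is the only use of \ref{A2}. It is unnecessary if $\re D$ is bounded below.

Set $J=I+F^\circ B$ and $J'=I+BF^\circ$, so that $\Sigma^{1/2}G^\circ=J\Sigma^{1/2}G$ and $G^\circ\Sigma^{1/2}=G\Sigma^{1/2}J'$. On $\{\chi=1\}$, the Woodbury formula gives
\begin{equation}\label{eq:step}
G_{m+1}-G=G\Sigma^{1/2}\,\Xi\,\Sigma^{1/2}G,\qquad\Xi=\Xi_m:=BJ-J'\bz\beta\bz^\top J .
\end{equation}
We define $\Xi$ by this formula on $\{\chi=0\}$ as well.

\medskip\noindent\textbf{Step 2: Conditional moments.}
Let $X$ be determined by $z_1,\dots,z_m$, and put $\Delta_X=\bz^\top X\bz-\ptr X$. By \ref{A1},
\begin{equation}\label{eq:quad}
\E_m\Delta_X=0,\qquad\E_m\|\Delta_X\|^2\le C\|X\|_F^2,\qquad\E_m\|\bz^\top X\bz\|^2\le C\|X\|_1^2 .
\end{equation}
In particular, $\Delta=Q-\E_mQ$ satisfies $\E_m\|\Delta\|^2\le C/r$. On $\{\chi=1\}$,
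\[
\beta-\bar\beta=-\bar\beta\Delta\beta=-\bar\beta\Delta\bar\beta+\bar\beta\Delta\bar\beta\Delta\beta .
\]
By \eqref{eq:chi} and Cauchy--Schwarz, $\|\E_m\chi\Delta\|=\|\E_m(1-\chi)\Delta\|\le C/r$. Hence
\[
\E_m\|\beta-\bar\beta\|^2\le C/r,\qquad\|\E_m\beta-\bar\beta\|\le C/r.
\]
Now write
\[
\mathcal T(X):=\tr(\beta\bz^\top X\bz)=\tr(\bar\beta X)+\tr\{(\beta-\bar\beta)\ptr X\}+\tr(\beta\Delta_X).
\]
The last summand has conditional mean $\E_m\tr\{(\beta-\bar\beta)\Delta_X\}$. It follows that
\begin{equation}\label{eq:T}
\E_m\mathcal T(X)=\tr(\bar\beta X)+O\Bigl(\frac{\|X\|_F}{\sqrt r}+\frac{\|X\|_1}r\Bigr),\qquad
\operatorname{Var}_m\mathcal T(X)\le C\Bigl(\|X\|_F^2+\frac{\|X\|_1^2}r\Bigr).
\end{equation}
We have $\tr(Y\Xi)=\tr(YBJ)-\mathcal T(JYJ')$, and $J$ and $J'$ are $I+O(1/r)$. Using \eqref{eq:barbeta}, we conclude that for any $Y$ determined by $z_1,\dots,z_m$,
\begin{align}
\E_m\tr(Y\Xi)&=\tr(Ye)+O\bigl(r^{-1/2}\|Y\|_F+(\varepsilon^2+r^{-1})\|Y\|_1\bigr),\label{eq:mean}\\
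\operatorname{Var}_m\tr(Y\Xi)&\le C\bigl(\|Y\|_F^2+r^{-1}\|Y\|_1^2\bigr).\label{eq:var}
\end{align}

\medskip\noindent\textbf{Step 3: The partial trace.}
On $\cG_m\cap\{\chi=1\}$, we have $e_{m+1}-e_m=d_m:=B\ptr(F\Xi F)B$. Note that
\[
F\Xi F=FBF^\circ-F^\circ\bz\beta\bz^\top F^\circ.
\]
The last term has rank at most $k$, and it equals either $0$ or $F^\circ-F_{m+1}$. So \eqref{eq:apriori} gives $\|d_m\|\le C/r$ on $\cG_m$.

Each entry of $d_m$ has the form $\tr(Y\Xi)$ with $Y=FVF$ for a bounded $k\times k$ matrix $V$. For such $Y$, we have $\|Y\|_1\le C/r$ and $\|Y\|_F\le Cr^{-3/2}$. Thus \eqref{eq:mean} and \eqref{eq:var} give
\[
\E_md_m=B\ptr(FeF)B+O(\varepsilon^2/r+r^{-2}),\qquad\E_m\|d_m-\E_md_m\|^2\le Cr^{-3}.
\]
By \eqref{eq:ward}, both $\ptr(FF^*)$ and $\ptr(F^*F)$ are at most $r^{-1}\re\{B^{-1}(B+e)B^{-1}\}$. Moreover, $B\re(B^{-1})B^*=B^*\re(B^{-1})B=I_k$. So \eqref{eq:CS} yields
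\begin{equation}\label{eq:drift}
\|\E_md_m\|\le\frac{1+C\varepsilon}{r}\,\varepsilon+\frac C{r^2}.
\end{equation}
The leading coefficient $1$ in \eqref{eq:drift} is essential below.

Define the martingale $V_m=\sum_{j<m}\one_{\cG_j}(d_j-\E_jd_j)$. Up to time $m$, its increments are at most $C/r_m$, and by \eqref{eq:sums} their conditional variances sum to at most $C/r_m^2$. For bounded $x$, we have $e^x\le1+x+Cx^2$. Hence $\E\exp(\pm r_mx_m')\le C$ whenever $x_m'$ is the real or imaginary part of an entry of $V_m$. Write $\|U\|_{\psi_1}=\inf\{t:\E e^{|U|/t}\le2\}$. Then $f_m:=\|V_m\|+1/r_m$ satisfies $\|f_m\|_{\psi_1}\le C/r_m$.

On $\cG_{m-1}\cap\{\chi_m=1\}$, \eqref{eq:drift} and \eqref{eq:sums} give, for every $i\le m$,
\[
\varepsilon_i\le Cf_i+\sum_{j<i}\rho_j\varepsilon_j,\qquad\rho_j=\frac1{r_j}+\frac{CN}{r_j^2}.
\]
By \eqref{eq:sums}, $\prod_{j<i<m}(1+\rho_i)\le Cr_j/r_m$. The discrete Gronwall inequality therefore gives, on the same event,
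\begin{equation}\label{eq:U}
\varepsilon_m\le U_m:=C\Bigl(f_m+\frac1{r_m}\sum_{j<m}f_j\Bigr),\qquad\text{where}\quad\|U_m\|_{\psi_1}\le\frac{CL}{r_m}.
\end{equation}
Considering the first $m$ for which $\cG_m$ fails, we find
\[
\PP(\mathcal R\setminus\cE)\le\sum_{m=1}^n\Bigl\{\PP(\cG_{m-1},\,\chi_m=0)+\PP(U_m>\alpha_0N/r_m)\Bigr\}\le Cne^{-cN/L}.
\]
Since $L\le C\log n$ and $N\ge C\log^2n$, this is at most $e^{-cN/\log n}$ after decreasing $c$.

\medskip\noindent\textbf{Step 4: Growth of the test matrix.}
Let $Y_m=\Sigma^{1/2}G_m\Theta G_m\Sigma^{1/2}$, and put
\[
X=JY_mJ',\qquad w=F^\circ\bz\beta,\qquad w'=\beta\bz^\top F^\circ.
\]
On $\cG_{m+1}$, the Woodbury formula shows that $Y_{m+1}$ equals
\begin{equation}\label{eq:Yrec}
Y'=(I-w\bz^\top)X(I-\bz w').
\end{equation}
This linear recursion makes sense for any initial matrix $Y_0$. We claim that, on $\cG_m$,
\begin{equation}\label{eq:growth}
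\E_m\|Y'\|_F^2\le\Bigl(1+\frac2r+\frac{CN}{r^2}+\frac C{r^{3/2}}\Bigr)\|Y_m\|_F^2+\frac C{r^2}\|Y_m\|_1^2 .
\end{equation}

Write $Y'=X-T_1-T_2+T_3$, where
\[
T_1=w\bz^\top X,\qquad T_2=X\bz w',\qquad T_3=wgw',\qquad g=\bz^\top X\bz.
\]
We expand the square using $\langle X,Y\rangle=\tr X^*Y$ and treat three groups of terms.

\emph{Linear terms.} We have $\langle X,T_1\rangle=\mathcal T(XX^*F^\circ)$ and $\langle X,T_2\rangle=\mathcal T(F^\circ X^*X)$. Both arguments have trace norm at most $C\|X\|_F^2/r$. By \eqref{eq:T} and \eqref{eq:barbeta},
\[
\E_m\langle X,T_1+T_2\rangle=\langle X,F^\circ BX+XBF^\circ\rangle+O\bigl((\varepsilon/r+r^{-3/2})\|X\|_F^2\bigr).
\]
On the other hand, $Y_m=J^{-1}XJ'^{-1}$ differs from $X-F^\circ BX-XBF^\circ$ by $O(r^{-2}\|X\|_F)$ in Frobenius norm. Therefore
\[
\|X\|_F^2-2\re\E_m\langle X,T_1+T_2\rangle=\bigl(1+O(\varepsilon/r+r^{-3/2})\bigr)\|Y_m\|_F^2 .
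\]

\emph{The squares of $T_1$ and $T_2$.} Applying \eqref{eq:ward} to $F^\circ$ gives
\[
w^*w\preceq\frac{\beta^*(\re Q)\beta}{r-1}=\frac{\re\beta}{r-1},\qquad\text{and likewise}\quad w'w'^*\preceq\frac{\re\beta}{r-1}.
\]
Hence $\|T_1\|_F^2\le\re\mathcal T(XX^*)/(r-1)$ and $\|T_2\|_F^2\le\re\mathcal T(X^*X)/(r-1)$. Since $\re\bar\beta=I_k+O(\varepsilon+1/r)$, \eqref{eq:T} gives
\[
\E_m\bigl(\|T_1\|_F^2+\|T_2\|_F^2\bigr)\le\frac2r\bigl(1+C\varepsilon+Cr^{-1/2}\bigr)\|Y_m\|_F^2 .
\]

\emph{Remaining terms.} These are $\|T_3\|_F^2\le Cr^{-2}\|g\|^2$ and the following traces of $k\times k$ matrices:
\begin{align*}
\langle X,T_3\rangle&=\tr\{(w'X^*w)\,g\},&\langle T_1,T_2\rangle&=\tr\{(w'X^*\bz)(w^*X\bz)\},\\
\langle T_1,T_3\rangle&=\tr\{(w'X^*\bz)(w^*w)\,g\},&\langle T_2,T_3\rangle&=\tr\{(w'w'^*)(\bz^\top X^*w)\,g\}.
\end{align*}
We have $\|w^*w\|+\|w'w'^*\|\le C/r$. Each other factor is, up to bounded factors $\beta$ or $\beta^*$, a quadratic form $\bz^\top X'\bz$. By \eqref{eq:quad} and \eqref{eq:apriori}, its conditional $L^2$ norm is at most $C\|X\|_1r^{-i}$, where $i$ counts the occurrences of $w$ and $w'$ in it. By Cauchy--Schwarz, each of the five terms has conditional absolute mean at most $Cr^{-2}\|Y_m\|_1^2$. Since $\varepsilon\le N/r$, this proves \eqref{eq:growth}.

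By \eqref{eq:sums}, the product of the first factors in \eqref{eq:growth} over times $j\le i<m$ is at most $C(r_j/r_m)^2$. Suppose first that $Y_0$ has rank one. Then every $Y_m$ has rank at most one, so $\|Y_m\|_1=\|Y_m\|_F$. The last term of \eqref{eq:growth} is then absorbed into the first, and iteration gives
\[
\E\,\one_{\cG_m}\|Y_m\|_F^2\le C(n/r_m)^2\|Y_0\|_F^2.
\]
For general $Y_0$, the singular value decomposition, linearity of \eqref{eq:Yrec} and Minkowski's inequality give
\begin{equation}\label{eq:Y1}
\E\,\one_{\cG_m}\|Y_m\|_1^2\le C(n/r_m)^2\|Y_0\|_1^2 .
\end{equation}
Inserting \eqref{eq:Y1} into \eqref{eq:growth} and iterating once more yields
\begin{equation}\label{eq:Y2}
\E\,\one_{\cG_m}\|Y_m\|_F^2\le C(n/r_m)^2\bigl(\|Y_0\|_F^2+r_m^{-1}\|Y_0\|_1^2\bigr).
\end{equation}

\medskip\noindent\textbf{Step 5: Summation.}
On $\cE$, \eqref{eq:step} gives
\[
\tr\Theta(G_n-G_0)=\sum_{m<n}\one_{\cG_m}\tr(Y_m\Xi_m).
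\]
Split the sum into a martingale and the sum of the conditional means. By \eqref{eq:var}, \eqref{eq:Y1} and \eqref{eq:Y2}, the second moment of the martingale is at most
\[
Cn^2\sum_{m<n}\Bigl(\frac{\|Y_0\|_F^2}{r_m^2}+\frac{\|Y_0\|_1^2}{r_m^3}\Bigr)\le Cn^2\Bigl(\frac{\|Y_0\|_F^2}N+\frac{\|Y_0\|_1^2}{N^2}\Bigr).
\]
By \eqref{eq:mean} and \eqref{eq:U}, the $m$th conditional mean is at most
\[
C\one_{\cG_m}\bigl\{r_m^{-1/2}\|Y_m\|_F+(U_m+r_m^{-1})\|Y_m\|_1\bigr\}
\]
in absolute value. We have $\E U_m^2\le CL^2/r_m^2$. By Cauchy--Schwarz, \eqref{eq:Y1} and \eqref{eq:Y2}, the expectations of these bounds sum to at most
\[
Cn\sum_{m<n}\Bigl(\frac{\|Y_0\|_F}{r_m^{3/2}}+\frac{L\|Y_0\|_1}{r_m^2}\Bigr)\le Cn\Bigl(\frac{\|Y_0\|_F}{\sqrt N}+\frac{L\|Y_0\|_1}N\Bigr).
\]
This completes the proof. \qed

\subsection{Proof of Lemma~\ref{lem:floor}}

We may assume that $\Sigma\ne0$ and $\ell\ge N_\lambda/5$. Put $m_0=n-2\ell$ and $n'=m_0+\alpha N_\lambda$, where $\alpha\le1/4$ is a small constant chosen below. Then $n-N_\lambda/2\le n'\le n$.

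The function
\[
\phi(\mu)=\mu+\mu\tr\Sigma(n\lambda I+\mu\Sigma)^{-1}
\]
is increasing and concave on $[0,\infty)$. At $\mu=nb_\lambda$, it satisfies $\phi(\mu)=n$ and $\mu\phi'(\mu)=N_\lambda$. Concavity gives $\phi(nb_\lambda/2)\le n-N_\lambda/2$. Hence the solution $\mu'$ of $\phi(\mu')=n'$ satisfies
\[
b':=\mu'/n'\ge b_\lambda/2 .
\]

Apply Proposition~\ref{prop:flow} to the first $m_0$ observations, with $\alpha N_\lambda$ in place of $N$ and
\[
k=\Gamma=1,\qquad B=1,\qquad D=b',\qquad Z=(n\lambda/b')I+\alpha N_\lambda\Sigma .
\]
Every time is regular, because $H_m\succ0$ and $H_m\succeq(m_0-m+\alpha N_\lambda)\Sigma$. The equation $\phi(\mu')=n'$ says that $D+\tr F_0=1$. Therefore, with probability at least $1-e^{-cN_\lambda/\log n}$,
\[
\tr\Sigma H^{-1}\le2,\qquad\text{where}\quad H=(n\lambda I+S_{m_0})/b'+\alpha N_\lambda\Sigma .
\]
Condition on such a realization, and define
\[
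\mathcal U=\{u\in\R^p:u^\top\Sigma u=1,\ u^\top Hu\le2\alpha N_\lambda\}.
\]
If $u^\top\Sigma u=1$ and $u\notin\mathcal U$, then $u^\top(n\lambda I+S_{m_0})u\ge\alpha N_\lambda b_\lambda/2$, as required.

To treat $\mathcal U$, we use the next $\ell$ observations; all sums below run over $m_0<j\le n-\ell$. For independent signs $s_j$,
\[
\E\sup_{u\in\mathcal U}\Bigl|\sum_js_jx_j^\top u\Bigr|\le\sqrt{2\alpha N_\lambda}\;\E\Bigl\|H^{-1/2}\sum_js_jx_j\Bigr\|\le2\sqrt{\alpha N_\lambda\ell}\le5\sqrt\alpha\,\ell .
\]
Let $\psi(t)=\min\{|t|,1\}$. For $u\in\mathcal U$, \ref{A1} gives $\E(x_j^\top u)^4\le1+\kappa$. The Paley--Zygmund inequality then gives $\E\psi(x_j^\top u)\ge q:=1/(4+4\kappa)$. By symmetrization and the contraction principle \cite[Chapter 11]{BLM},
\[
\E\sup_{u\in\mathcal U}\Bigl|\sum_j\{\psi(x_j^\top u)-\E\psi(x_j^\top u)\}\Bigr|\le20\sqrt\alpha\,\ell\le q\ell/4,
\]
provided $\alpha\le(q/80)^2$. The bounded differences inequality now shows that, with probability at least $1-e^{-q^2\ell/8}$, we have $\sum_j\psi(x_j^\top u)\ge q\ell/2$ for all $u\in\mathcal U$. On this event, Cauchy--Schwarz gives
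\[
\sum_j(x_j^\top u)^2\ge q^2\ell/4\ge cN_\lambda b_\lambda\qquad\text{for all }u\in\mathcal U .
\]
Thus $u^\top(n\lambda I+S_{n-\ell})u\ge cN_\lambda b_\lambda$ whenever $u^\top\Sigma u=1$, which proves the lemma. \qed

\end{document}
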